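\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{{\mathbb H}^n}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$}

\title{A Short Proof Of The Convex Combination Theorem For Hyperbolic Manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convex combination theorem of Baker and Cooper for hyperbolic $n$-manifolds. The convex pieces of the universal cover are compared by their distance from a point of hyperbolic space, and each piece is shown to have at most one neighbor that is at least as close to that point. The only geometric estimate needed is the angle of parallelism. The thickening constant drops from $6$ to $5$, and $2$ is enough for the existence of a convex thickening.
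\end{abstract}

\section{Introduction}

A combination theorem says when two discrete groups of isometries of hyperbolic space generate a third. The classical theorems of Klein and Maskit \cite{MAS} place a hypothesis on the sphere at infinity. The {\em convex combination theorem} of Baker and Cooper \cite[theorem 2.9]{BC1} places one on the quotient manifolds. It says that if a hyperbolic $n$-manifold $M$ is the union of two convex submanifolds, and there is room to thicken them by a universal amount $\kappa$ without creating new intersections, then $M$ embeds in a complete hyperbolic manifold with the same fundamental group. It has been used to amalgamate geometrically finite groups and to construct surfaces in $3$-manifolds \cite{BC1,BC2,CF}.

We give a new proof of this theorem in all dimensions, including its assertion of geometrical finiteness. The original constant is $\kappa=6$. Here $\kappa=5$ gives the whole theorem, and $\kappa=2$ gives the embedding. We also find that the convex hull of $M$ lies within distance $3$ of $M$. The bound $8$ was obtained for $3$-manifolds in \cite{BC2}.

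The original proof takes a shortest path in a neighborhood of the universal cover of $M$ and shows that it has no corners. It uses Bass--Serre theory to identify that cover, a case analysis to keep corners apart, and estimates for quadrilaterals and for the hull of two convex sets. We replace all this by one observation. The universal cover is a union of convex pieces, and given a point $P\in\HH$, {\em each piece has at most one neighbor that comes at least as close to $P$ as it does.} So a sequence of neighboring pieces that starts at $P$, and never backtracks, cannot return.

In section 2 we state the {\em convex combination theorem} (\ref{cct}), prove this observation, and deduce the embedding. In section 3 we show that the pieces recede from $P$ at a definite rate, which gives the bound on the convex hull and geometrical finiteness.

The versions of the theorem in Baker--Cooper \cite[theorem 1.3]{BC2} and Cooper--Futer \cite[theorem 2.5]{CF} rest on the proof in \cite{BC1}. Danciger, Gu\'eritaud and Kassel \cite{DGK} combine convex projective manifolds under a different hypothesis, called occultation, by an induction over a tree of convex sets. There are related theorems for subgroups of (relatively) hyperbolic groups, due to Gitik \cite{G} and to Mart\'{\i}nez-Pedroza and Sisto \cite{MS} among others.

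Several ingredients come from \cite{BC1}: the decomposition of the universal cover into convex sets, the use of lemma (\ref{two}), and the shortening of a broken geodesic in claim 2. We prove what we use. Lemma (\ref{descend}) is classical. Ruling out local maxima of a height function is the familiar method of peak reduction, which also underlies Bestvina--Brady Morse theory \cite{BB}. The new step is claim 1, which makes that method apply here.

\section{The Convex Combination Theorem.}

In this section we state the theorem and construct the convex thickening. The terminology is that of \cite{BC1}.

\head{Definitions.} A {\em hyperbolic manifold} $X$ is a connected Riemannian manifold of curvature $-1$. It may have boundary and need not be complete. It has a developing map $\dev:\tilde X\to\HH$, equivariant under the holonomy $\hol:\pi_1X\to Isom(\HH)$. A {\em geodesic} is a path that develops to a geodesic segment. A subset of $\tilde X$ is {\em convex} if any two of its points are joined by a geodesic in the subset, and $X$ is {\em convex} if $\tilde X$ is. A {\em thickening} of $X$ is a hyperbolic manifold of the same dimension that contains $X$, such that the inclusion induces an isomorphism on $\pi_1$.

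A subset of $X$ {\em contains the $\kappa$-ball about $p$} if $\exp_p$ is defined on all vectors of length at most $\kappa$ and maps them into the subset. Each lift of $p$ is then the center of a convex subset of $\tilde X$ that develops onto a closed ball of radius $\kappa$.

\begin{lemma}[two convex sets]\label{two}
Two points of $\tilde X$ are joined by at most one geodesic. If $S,T\subset\tilde X$ are convex and $S\cap T\ne\emptyset$, then $\dev$ is injective on $S\cup T$, and maps each of $S,T$ isometrically onto a convex set.
\end{lemma}
\noindent{\bf Proof.} Since $\dev$ is locally injective, a geodesic is determined by its initial point and the developed image of its final point. This gives the first statement. It also gives injectivity, because a point of $S\cap T$ is joined by a geodesic to every point of $S\cup T$. Finally $\dev$ preserves lengths of paths, so it preserves the distance between the ends of a geodesic.\done

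\begin{theorem}[convex combination theorem]\label{cct}\ \\
Let $\kappa\ge2$ and assume the following.\\
(1) The hyperbolic $n$-manifold $Y$ is the union of convex $n$-submanifolds $Y_1,Y_2$, which are closed subsets of $Y$.\\
(2) The hyperbolic $n$-manifold $M\subset Y$ is the union of convex $n$-submanifolds $M_1,M_2$.\\
(3) Each $Y_i$ is a thickening of $M_i$.\\
(4) $Y$ contains the $\kappa$-ball about each point of $M$.\\
(5) {\bf No bumping:} $Y_i$ contains the $\kappa$-ball about each point of $M_i\setminus(M_1\cap M_2)$.\\
(6) $M_1\cap M_2$ meets every component of $Y_1\cap Y_2$.

\medskip\noindent
Then the holonomy of $M$ is an isomorphism onto a discrete torsion-free group $\Gamma$, and $N=\HH/\Gamma$ is a thickening of $M$. If $\kappa\ge5$, then the convex hull of $M$ in $N$ lies within distance $3$ of $M$, and if in addition $Y$ has finite volume then $N$ is geometrically finite.
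\end{theorem}

In \cite{BC1} condition (5) is imposed on the larger set $\overline{M_i}\setminus int(M_1\cap M_2)$. We use the weaker condition of \cite{BC2}. That the $Y_i$ are closed is implicit in the proof in \cite{BC1}, and the remark at the end of section 3 shows how to do without it.

\head{Proof.} We begin with an outline. The preimage of $M$ in $\tilde Y$ is a union of convex pieces. Each piece lies in a larger convex set, its sleeve, and two neighbors of the same piece have disjoint sleeves. Fix $P\in\HH$. Two geodesics that leave a common point and descend towards $P$ stay within distance $2$ of each other, by (\ref{descend}). It follows that the point of a piece nearest to $P$ lies in the sleeve of every neighbor that comes at least as close to $P$. This is claim 1. Hence there is at most one such neighbor, and claims 2 and 3 read off the thickening from this. The assertions for $\kappa\ge5$ are proved in section 3.

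\medskip
Let $\pi:\tilde Y\to Y$ be the universal cover and put $\tilde M=\pi^{-1}(M)$. A {\em sleeve of type $i$} is a component $A^+$ of $\pi^{-1}(Y_i)$. Put $A^-=A^+\cap\pi^{-1}(M_i)$. The closure $A$ of $A^-$ is a {\em piece of type $i$}. (If $M_i$ is closed then $A=A^-$.) Pieces of different types are regarded as distinct, and are {\em neighbors} if they meet. A point of a piece is {\em free} if it lies in no other piece. The hypotheses translate as follows.

\medskip\noindent
(a) {\em The sets $A^-\subset A\subset A^+$ are convex, and $\dev(A)$ is closed.} By (3) the set $A^-$ is connected. So $A^-$ and $A^+$ are connected covers of convex manifolds, and are convex. By (4) the closure $A$ is complete, so by (\ref{two}) it develops onto the closure of $\dev(A^-)$, which is convex.

\smallskip\noindent
(b) {\em Distinct sleeves of one type are disjoint, and each point has a neighborhood meeting only those sleeves and pieces that contain the point.} Indeed a sleeve of type $i$ is open and closed in the closed set $\pi^{-1}(Y_i)$.

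\smallskip\noindent
(c) {\em If sleeves $A^+,B^+$ of different types meet, then $A^-$ meets $B^-$.} The intersections of such pairs of sleeves partition $\pi^{-1}(Y_1\cap Y_2)$ into relatively open sets, which are permuted by $\pi_1Y$. So $\pi(A^+\cap B^+)$ is open and closed in $Y_1\cap Y_2$, and by (6) it meets $M_1\cap M_2$.

\smallskip\noindent
(d) {\em If $p\in A$ is free, then $\dev(A^+)$ contains the open ball of radius $\kappa$ about $\dev(p)$.} By (b), $p$ is a limit of free points of $A^-$, and (5) applies to these.

\smallskip\noindent
(e) {\em If $A,B$ are neighbors, then each point of $A$ in $B^+\setminus B$ is free.} This is immediate from (b).

\medskip
A {\em chain} is a sequence of pieces $A_0,\dots,A_k$ in which consecutive terms are neighbors and $A_{j-1}\ne A_{j+1}$. By (b) and the connectedness of $\tilde Y$, any two sleeves are linked by a finite sequence of sleeves, each meeting the next. So by (c), $\tilde M$ is connected and any two pieces are joined by a chain.

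From now on, distances and angles between points of $\tilde Y$ are those between their developed images. Fix $P\in\HH$. By (a), each piece $A$ has a unique point nearest to $P$. We call it the {\em foot} of $A$, and call its distance from $P$ the {\em height} $h(A)$.

\head{Claim 1.} Let $A,B$ be neighbors with feet $a,b$, and suppose $h(A)\le h(B)$. Then either $a=b$, or some free point of $A$ is at distance less than $2$ from $b$. In both cases $b\in A^+$.

\head{Proof of claim 1.} By (\ref{two}) we may regard $A^+\cup B^+$ as a subset of $\HH$. The last statement then follows from the first and (d).

Suppose $a\ne b$. Then $a\notin B$ and $h(B)>0$. Let $x$ be the point of $A\cap B$ nearest to $P$. The distance from $P$ is convex along geodesics, so it decreases strictly along $[x,a]$ and along $[x,b]$. Therefore $(x,a]$ misses $B$ and $(x,b]$ misses $A$. By (b), the points of $(x,a]$ close to $x$ are free. If $x=b$ we are done.

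Otherwise, for $r$ in the interval $J=[\,h(B),\,d(P,x))$, let $a_r\in(x,a]$ and $b_r\in(x,b]$ be the points at distance $r$ from $P$. Lemma (\ref{descend}) gives
$$d(a_r,b_r)<2.$$
The set of $r\in J$ for which $a_r$ is free is non-empty, and it is open by (b). Suppose $r\in J$ is in its closure. Then some free $a_s$ satisfies $d(a_s,b_r)<2$, and (d) and (e) give in turn
$$b_r\in A^+\setminus A,\qquad b_r\mbox{ is free},\qquad a_r\in B^+\setminus B,\qquad a_r\mbox{ is free}.$$
So $a_r$ is free for all $r\in J$. Take $r=h(B)$, for which $b_r=b$.\done

\medskip
If $A,B,C$ is a chain then $A^+$ and $C^+$ are disjoint, so they cannot both contain the foot of $B$. Thus claim 1 shows:
\begin{equation}
\mbox{if $A,B,C$ is a chain and $h(A)\le h(B)$, then $h(B)<h(C)$.}\tag{$*$}
\end{equation}

\head{Claim 2.} $\tilde M$ is simply connected, and $\dev$ embeds it in $\HH$.

\head{Proof of claim 2.} Choose $y\in\tilde M$ and take $P=\dev(y)$. If $A_0,\dots,A_k$ is a chain with $y\in A_0$, then $(*)$ gives
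$$0=h(A_0)\le h(A_1)<h(A_2)<\dots<h(A_k).$$

Consider a loop in $\tilde M$ based at $y$. By (b) it can be cut into subpaths, each lying in a set $A^-$, or in a set $A^-\cup B^-$ with $A,B$ neighbors. By (c) and (\ref{two}) these are copies of star-shaped subsets of $\HH$. So the loop is homotopic in $\tilde M$ to a product of geodesics $\gamma_0\cdots\gamma_k$ with each $\gamma_j$ in some $A_j^-$. Make $k$ minimal. Then consecutive pieces are distinct. Also $A_{j-1}\ne A_{j+1}$, since otherwise the convex set $A_{j-1}^-$ would contain $\gamma_{j-1}\gamma_j\gamma_{j+1}$, which could be replaced by one geodesic. So $A_0,\dots,A_k$ is a chain with $h(A_k)=0$, and hence $k\le1$. The loop is now constant, or a geodesic followed by its reverse.

Next let $D\subset\tilde Y$ be the $\kappa$-ball about $y$ given by (4), and suppose that $y'\in\tilde M$ develops into $\dev(D)$. Take a chain from $A_0\ni y$ to $A_k\ni y'$. All its heights are at most $h(A_k)\le\kappa$. So the foot of $A_{j+1}$ develops into $\dev(D)$, and it lies in $A_j^+$ by claim 1. If $A_j$ meets $D$, then (\ref{two}) puts this foot in $D$. By induction $A_k$ meets $D$, and then (\ref{two}) gives $y'\in D$. Since $\dev$ embeds $D$ and $y$ was arbitrary, $\dev$ is injective on $\tilde M$ and has continuous inverse.\done

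\head{Claim 3.} If $g\in\pi_1Y$ and $\hol(g)$ fixes a point $P\in\HH$, then $g=1$.

\head{Proof of claim 3.} The action of $g$ preserves types and heights. Among all chains $A_0,\dots,A_k$ with $A_k=gA_0$, choose one with $k$ minimal. Suppose $k>0$. Then $k\ge2$ because types alternate, and $A_{k-1}\ne gA_1$ by minimality. So the rule $A_{j+k}=gA_j$ defines an infinite chain with periodic heights. These heights fail to decrease at some step, and by $(*)$ they increase strictly from then on, which is absurd. Thus $gA_0=A_0$. So the covering transformation $g$ fixes the foot of $A_0$, and $g=1$.\done

\medskip
By claim 2, $\tilde M$ is the universal cover of $M$, so $\pi_1M=\pi_1Y$. Let $\Gamma=\hol(\pi_1Y)$. A small ball in $\tilde M$ is disjoint from its translates, and by claim 2 so is its developed image. Hence $\Gamma$ is discrete. By claim 3 the holonomy is injective and $\Gamma$ acts freely, so it is torsion-free. The equivariant embedding $\tilde M\to\HH$ descends to an isometric embedding of $M$ in $N=\HH/\Gamma$, which induces an isomorphism on $\pi_1$. This proves the first assertion of the theorem.\done

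\begin{lemma}[descending geodesics]\label{descend}
Let $P,x,p,q\in\HH$. Suppose that $p$ is the point of $[x,p]$ nearest to $P$, and that $r=d(P,p)>0$.\\
(i) The angle at $P$ between $p$ and $x$ is less than $1/\sinh r$.\\
(ii) If also $q$ is the point of $[x,q]$ nearest to $P$, and $s=d(P,q)\ge r$, then $d(p,q)<2+s-r$.
\end{lemma}
\noindent{\bf Proof.} The hyperplane through $p$ orthogonal to $[P,p]$ weakly separates $x$ from $P$, so it meets $[P,x]$ in a point $z$. The angle $\theta$ in (i) is the angle at $P$ of the right triangle $Ppz$. Hence
$$\theta\le\tan\theta=\frac{\tanh d(p,z)}{\sinh r}<\frac1{\sinh r}.$$
For (ii), two applications of (i) show that the angle at $P$ between $p$ and $q$ is less than $2/\sinh r$. So an arc of length less than $2$ on the sphere of radius $r$ about $P$ joins $p$ to $[P,q]$. A radial segment of length $s-r$ then leads to $q$.\done

\section{Convex Hulls and Geometrical Finiteness.}

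In this section we finish the proof of (\ref{cct}). We keep the notation of section 2 and assume $\kappa\ge5$. The {\em convex hull} of $M$ is the quotient by $\Gamma$ of the closed convex hull of $\dev(\tilde M)$. The {\em convex core} of $N$ is the quotient by $\Gamma$ of the convex hull of the limit set. As in \cite{BC1,Bow}, $N$ is {\em geometrically finite} if the $\epsilon$-neighborhood of its convex core has finite volume for some $\epsilon>0$.

\begin{lemma}[heights grow linearly]\label{grow}
If $A,B,C$ is a chain and $h(A)<h(B)$, then $h(C)>h(B)+1$.
\end{lemma}
\noindent{\bf Proof.} Let $b,c$ be the feet of $B,C$. By $(*)$ we have $h(B)<h(C)$. Claim 1 gives $c\in B^+$, and also a free point of $A$ at distance less than $2$ from $b$. If $d(b,c)\le3$, then $\dev(c)\in\dev(A^+)$ by (d), and so $c\in A^+$ by (\ref{two}) applied to $A^+$ and $B^+$. This is impossible, since $c\in C^+$. Now (\ref{descend})(ii), with $x$ any point of $B\cap C$, gives
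$$3<d(b,c)<2+h(C)-h(B).$$
This proves the lemma.\done

\head{Proof of (\ref{cct}), concluded.} Suppose $P\in\HH$ is at distance at least $3$ from $\dev(\tilde M)$, so that every height is at least $3$. Given $y,y'\in\tilde M$, take a chain from $A_0\ni y$ to $A_k\ni y'$, and let $A_m$ be a term of least height. By $(*)$ and (\ref{grow}), applied in each direction from $A_m$, we have $h(A_j)\ge3+l$ whenever $|j-m|=2+l$ with $l\ge0$. By (\ref{descend})(i), every point of $A_j$ makes an angle at $P$ of less than $1/\sinh h(A_j)$ with the foot of $A_j$. Since consecutive pieces meet, and $\sinh(3+l)\ge e^l\sinh3$, the angle at $P$ between $y$ and $y'$ is less than
$$\sum_{j=0}^k\frac{2}{\sinh h(A_j)}\ \le\ \frac{2}{\sinh3}\Big(3+2\sum_{l\ge0}e^{-l}\Big)\ <\ 1.24\ <\ \frac\pi2 .$$
Fix $y$ and let $y'$ vary. We see that $\dev(\tilde M)$ lies in an open half-space whose boundary contains $P$. So $P$ is not a point of any convex combination of points of $\dev(\tilde M)$. Taking closures, the convex hull of $M$ lies within distance $3$ of $M$.

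A non-empty closed convex $\Gamma$-invariant set contains the convex hull of the limit set. Hence the $1$-neighborhood of the convex core of $N$ lies within distance $4$ of $M$. Since $\Gamma=\hol(\pi_1Y)$, the developing map descends to a local isometry $Y\to N$. By (4), its image contains every point within distance $4$ of $M$. So the $1$-neighborhood of the convex core has volume at most that of $Y$.\done

\head{Remark.} Suppose that the $Y_i$ are not assumed to be closed, and that (5) is imposed as it is written in \cite{BC1}, at every point of $\overline{M_i}$ outside the interior in $Y$ of $M_1\cap M_2$. The theorem still holds. These points include the whole frontier of $M_i$, so $\overline{M_i}\subset Y_i$, and each sleeve contains the open $\kappa$-neighborhood of its piece. Statements (a)--(e) remain true, except that the neighborhood in (b) may meet additional sleeves. That part of (b) was used only to link sleeves by finite sequences. So let $\tilde M$ be one component of $\pi^{-1}(M)$, whose pieces are joined by chains by (b) for pieces, and replace $\pi_1Y$ by its stabilizer. The proof is then unchanged up to the last paragraph. There the natural local isometries $Y_1\to N$ and $Y_2\to N$ together cover the $4$-neighborhood of $M$, which therefore has volume at most twice that of $Y$.

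\end{document}
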